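\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\Pac}{\mathcal P_{ac}}
\newcommand{\PD}{P_{\rm D}}
\newcommand{\PN}{P_{\rm N}}
\newcommand{\PR}{P_{\rm R}}

\begin{document}

\title[Schr\"odinger equation on finite metric graphs]{The Schr\"odinger equation on a finite metric graph under general coupling conditions: a criterion for dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary self-adjoint Laplacian $H$ on a metric graph with finitely many edges, at least one of them infinite. We prove that $e^{-itH}\mathcal P_{ac}$ satisfies the $L^1\to L^\infty$ dispersive estimate if and only if an open strip below the real axis contains no resonances. Embedded eigenvalues and zero-energy resonances are allowed. We give an algebraic form of this condition, and a geometric one for $\delta$-couplings with rationally independent lengths. We also show that global Strichartz estimates can hold when the dispersive estimate fails. On a polygon with incommensurable sides and a half-line at each vertex, they are equivalent, away from the pair $(4,\infty)$, to a Diophantine condition on the sides.
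\end{abstract}

\maketitle

\section{Introduction}

On the real line, the solutions of $iu_t+u_{xx}=0$ keep their $L^2$-norm and satisfy
\[
\|e^{it\partial_x^2}f\|_{L^\infty(\R)}\lesssim |t|^{-1/2}\|f\|_{L^1(\R)},\qquad t\ne0 .
\]
These two facts give the $L^p\to L^{p'}$ decay by interpolation. By \cite{KT}, they also give the Strichartz estimates in $L^q(\R,L^r(\R))$ for all \emph{admissible} pairs, that is, for $2\le r\le\infty$ and $2/q=1/2-1/r$.

Let now $H$ be a self-adjoint Laplacian on a non-compact metric graph $\G$ with finitely many edges, and let $\Pac$ be the projection on its absolutely continuous subspace. This paper is about the estimates
\begin{align}
\|e^{-itH}\Pac f\|_{L^\infty(\G)}&\lesssim |t|^{-1/2}\|f\|_{L^1(\G)},\qquad t\neq0,\tag{D}\label{D}\\
\|e^{-itH}\Pac f\|_{L^q(\R,L^r(\G))}&\lesssim \|f\|_{L^2(\G)} .\tag{S}\label{S}
\end{align}
Grecu and Ignat \cite{GI} proved them on star-shaped graphs for all self-adjoint couplings, after three particular couplings had been treated in \cite{ACFN}. They left open the extension to trees, and the problem for general couplings had been raised in \cite{BI11}. We give a necessary and sufficient condition for \eqref{D}, valid for every such graph, every choice of lengths and every self-adjoint coupling. We then show that \eqref{S} holds on many graphs where \eqref{D} is false.

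The earlier results known to us on graphs with bounded edges are sufficient conditions. Banica and Ignat proved \eqref{D} on trees without vertices of degree one, for Kirchhoff couplings \cite{BI11} and for $\delta$-couplings under a non-degeneracy condition at zero energy \cite{BI14}. The latter paper also has sufficient conditions for other couplings. Ali Mehmeti, Ammari and Nicaise treated the tadpole \cite{AAN17}. In \cite{AAN23}, the work closest to ours, they consider Kirchhoff graphs under factorization hypotheses on the secular determinant and the resolvent. For the Y-graph and the tadpole with two heads, these hypotheses require commensurable lengths, and the other case is left undecided. Our results show that \eqref{D} fails in that case. They also remove the zero-energy condition of \cite{BI14}, and show that the theorem of \cite{GI} becomes false on the line with two $\delta'$-interactions. We do not consider potentials or infinitely many vertices. For potentials on star graphs with general couplings see Naumkin and Weder \cite{NW}, and for infinitely many $\delta$-interactions on the line see \cite{DDL}.

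Several of our tools come from earlier work. Wiener algebras are used to prove dispersion on graphs in \cite{BI11,AAN23}. The study of high energies on a torus of phases goes back to Barra and Gaspard \cite{BG}. With it, Colin de Verdi\`ere and Truc \cite{CT} proved that Kirchhoff trees with at most one vertex of degree one have a resonance gap, while the other Kirchhoff graphs with independent lengths have resonances or eigenvalues arbitrarily near the real axis. We adapt their argument for trees. Our factorization of the secular polynomial is in the spirit of \cite{AMS}. The proof of \eqref{S} without \eqref{D} uses a localized form of the bilinear identity of Ozawa and Tsutsumi \cite{OT}. On manifolds, Strichartz estimates without loss in the presence of trapping were obtained, by other methods, in \cite{BGH}.

Section \ref{sec2} introduces the operators and states the three main results. Section \ref{sec3} contains the proofs: first the spectral representation, then the criterion and its applications, and last the Diophantine Strichartz estimates.

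\section{Preliminaries and main results}\label{sec2}

\subsection{Self-adjoint Laplacians on graphs}
The graph $\G$ has $n\ge1$ half-lines and $m\geq0$ bounded edges $e$, of lengths $\ell_e$. The union of the bounded edges is denoted by $K$. Loops and multiple edges are allowed. A \emph{leaf} is a vertex of degree one. A \emph{cycle} is a simple closed path, so a loop is a cycle with one edge. There are $N=n+2m$ edge ends, and the first $n$ are the origins of the half-lines. We write $\underline u,\underline u'\in\C^N$ for the values of $u$ at the ends and for its derivatives there, directed into the edges.

The operator $H=-\Delta(A,B)$ acts as $-d^2/dx^2$ on the functions that are $H^2$ on each edge and satisfy the coupling conditions
\begin{equation}\label{cc}
A\underline u+B\underline u'=0 .
\end{equation}
The $N\times N$ matrices $A,B$ are block diagonal, with one block per vertex. We assume that $(A,B)$ has rank $N$ and $AB^\dagger=BA^\dagger$, which is equivalent to self-adjointness \cite{KS}. By \cite[Theorem 1.4.4]{BK}, \eqref{cc} can be written as
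\[
\PD\underline u=0,\qquad \PN\underline u'=0,\qquad \PR\underline u'=\Lambda\PR\underline u ,
\]
where $\PD,\PN,\PR$ are mutually orthogonal projections with sum $I$, and $\Lambda$ is self-adjoint and invertible on the range of $\PR$. It follows that the polynomial $\det(A+ikB)$ is not identically zero and
\begin{equation}\label{Gk}
G(k):=-(A+ikB)^{-1}(A-ikB)=G_\infty-2i\Lambda(k+i\Lambda)^{-1}\PR,\qquad G_\infty:=I-2\PD .
\end{equation}
The \emph{limit coupling} $\PD\underline u=0$, $(I-\PD)\underline u'=0$ is the one for which $G\equiv G_\infty$.

In the \emph{$\delta$-coupling}, $u$ is continuous at the vertex $v$ and the sum of its derivatives there equals $\alpha_vu(v)$, with $\alpha_v\in\R$. The diagonal entries of $\PD$ at $v$ are then $1-1/\deg v$, and the limit coupling is the Kirchhoff one, $\alpha_v=0$.

The quadratic form of $H$ is non-negative when $\underline u=0$. Hence the negative spectrum consists of finitely many eigenvalues. An eigenfunction with a non-negative eigenvalue vanishes on the half-lines. If $u,v$ satisfy \eqref{cc}, and $\G_\varrho$ is the graph with its half-lines cut at $\varrho\ge0$, Green's formula reads
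\begin{equation}\label{green}
\int_{\G_\varrho}(-u''\bar v+u\bar v'')\,dx=\sum_{l=1}^n(u_l\bar v_l'-u_l'\bar v_l)(\varrho).
\end{equation}

\medskip\noindent\textbf{Resonances and scattering solutions.}
Let $\phi(x,k)$ be the row vector whose entry $\alpha$ is $e^{ikx_\alpha}$ if $x$ lies on the edge of the end $\alpha$, at distance $x_\alpha$ from it along that edge, and is zero otherwise. Let $T(k)$ be the $N\times N$ matrix whose entry $(\alpha,\alpha')$ is $e^{ik\ell_e}$ if $\alpha\neq\alpha'$ are the two ends of a bounded edge $e$, and is zero otherwise. For $a\in\C^N$, the function $u=\phi(\cdot,k)a$ has $\underline u=(I+T)a$ and $\underline u'=ik(I-T)a$. We set
\[
D(k)=\det\big[A+ikB+(A-ikB)T(k)\big]=\det(A+ikB)\,\zeta(k),\qquad \zeta=\det(I-GT).
\]
The function $D$ is entire, and $D\not\equiv0$ because $\zeta(k)\to1$ as $k\to i\infty$. A number $\kappa\ne0$ is a zero of $D$ exactly when some non-zero $u=\phi(\cdot,\kappa)a$ satisfies \eqref{cc}. We call such a $u$ an \emph{outgoing solution}. The zeros with $\Im\kappa>0$ give negative eigenvalues, so they are finite in number. The zeros with $\Im \kappa<0$ are the \emph{resonances}. If $\kappa=\sigma-i\tau$ with $\sigma\neq0$, then \eqref{green} with $v=u$ and $\varrho=0$ gives, as in \cite{CT},
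\begin{equation}\label{flux}
\sum_{l=1}^n|a_l|^2=2\tau\|u\|^2_{L^2(K)} .
\end{equation}
In particular, the non-zero real zeros of $D$ give embedded eigenvalues.

If $u^0$ has boundary data $\underline{u^0}=b$ and $\underline{u^0}'=-ikb$, then $u^0+\phi(\cdot,k)a$ satisfies \eqref{cc} when
\begin{equation}\label{X}
a=G(k)\big(T(k)a+b\big),\quad\text{that is,}\quad a=X(k)b,\qquad X:=(I-GT)^{-1}G .
\end{equation}
Take $u^0=e^{-ikx}$ on the $j$-th half-line and $u^0=0$ elsewhere, so that $b$ is the coordinate vector $\mathbf e_j$. This defines the \emph{scattering solution}
\[
\psi_j(\cdot,k)=u^0+\phi(\cdot,k)X(k)\mathbf e_j,\qquad 1\le j\le n,
\]
which is meromorphic in $k$. On the $l$-th half-line it equals $\delta_{lj}e^{-ikx}+S_{lj}(k)e^{ikx}$, with $S_{lj}=X_{lj}$. For real $k$, \eqref{green} gives $\sum_l|S_{lj}(k)|^2=1$. We will see that the real singularities of $\psi_j$ are removable.

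\medskip\noindent\textbf{The reduced secular polynomial.}
Let $\omega=(\omega_1,\dots,\omega_d)$ be a $\Z$-basis of the group generated by the lengths, and write $\ell_e=\mathbf n_e\cdot\omega$ with $\mathbf n_e\in\Z^d$. Let $\T^d=\{w\in\C^d:|w_1|=\dots=|w_d|=1\}$, which is a point if $m=0$. Products of vectors and the exponential $e^{ik\omega}$ are taken componentwise. Let $T[w]$ be the matrix $T$ with each $e^{ik\ell_e}$ replaced by $w^{\mathbf n_e}$. Then $D(k)=P(k,e^{ik\omega})$, where
\[
P(k,w)=\det\big[A+ikB+(A-ikB)T[w]\big]\in\mathcal A:=\C[k,w_1^{\pm1},\dots,w_d^{\pm1}].
\]
The ring $\mathcal A$ is factorial and has the involution $\Phi^*(k,w)=\overline{\Phi(\bar k,1/\bar w)}$. For $\Phi\in\mathcal A\setminus\{0\}$, we denote by $\Phi_\infty(w)$ the coefficient of the highest power of $k$. We define, up to a unit,
\[
Q=P/\gcd(P,P^*).
\]

\subsection{Main results}
Implicit constants may depend on $\G$, $A$, $B$ and the exponents.

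\begin{theorem}\label{th1}
For every graph and every coupling as above, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The dispersive estimate \eqref{D} holds.
\item $\liminf_{t\to\infty}t^{1/2}\|e^{-itH}\Pac\|_{L^1(\G)\to L^\infty(\G)}<\infty$.
\item The scattering solutions $\psi_1,\dots,\psi_n$ are bounded on $\G\times\R$.
\item For some $\eta>0$ there is no resonance in the strip $-\eta<\Im k<0$.
\item $Q_\infty$ has no zero on $\T^d$.
\end{enumerate}
When they hold, $\|e^{-itH}\Pac\|_{L^p\to L^{p'}}\lesssim|t|^{1/2-1/p}$ for $1\le p\le2$, and $e^{-itH}\Pac$ satisfies the homogeneous, dual and inhomogeneous Strichartz estimates for all admissible pairs.
\end{theorem}

On a star graph $D$ is a polynomial, so (iv) always holds and we recover \cite[Theorem 1]{GI}. The next result applies the criterion to graphs with bounded edges.

\begin{theorem}\label{th2}
Let $\G$ be connected.
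\begin{enumerate}[label=(\roman*)]
\item If $\PR=0$ and the lengths are commensurable, then \eqref{D} holds.
\item Let $\G$ be a tree with at most one leaf. If $0<(\PD)_{\alpha\alpha}<1$ for every end $\alpha$ at a vertex of degree at least two, then \eqref{D} holds for all lengths. This includes all $\delta$-couplings.
\item Take $\delta$-couplings, with the Dirichlet condition also allowed at leaves. Assume that the lengths are rationally independent and that no vertex of degree two lies on a cycle. Then \eqref{D} holds if and only if every cycle is a loop and the total number of loops and leaves is at most one.
\item Assume that $m\ge1$, that $B$ is invertible, and that $H$ has at most finitely many positive eigenvalues. Then $\inf_t\|e^{-itH}\Pac\|_{L^p\to L^{p'}}>0$ for every $p\in[1,2]$, and \eqref{S} fails for every admissible pair with $r>2$.
\end{enumerate}
\end{theorem}

The Y-graph and the two-headed tadpole of \cite{AAN23} consist of one half-line together with two pendant edges or two loops. By (i) and (iii), they satisfy \eqref{D} exactly when their two lengths are commensurable. Part (iv) applies to the line with two $\delta'$-interactions,
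\[
u'(x_j+)=u'(x_j-),\qquad u(x_j+)-u(x_j-)=\beta_ju'(x_j),\qquad \beta_j\in\R\setminus\{0\},\quad j=1,2,
\]
since a solution that vanishes on a half-line then vanishes everywhere.

Our last result separates \eqref{S} from \eqref{D}. For a cycle $\gamma$, put $\varepsilon_\gamma(k)=\max_{e\subset\gamma}|\sin k\ell_e|$. This function is even, Lipschitz and subadditive. We call $\gamma$ \emph{Diophantine} if
\begin{equation}\label{dc}
\liminf_{k\to+\infty}k^{1/2}\varepsilon_\gamma(k)>0 .
\end{equation}
Let $\ell_1,\dots,\ell_g$ be the lengths of its edges. Replacing $k$ by the nearest point of $(\pi/\ell_1)\Z$ moves it by $O(\varepsilon_\gamma(k))$, so \eqref{dc} is equivalent to
\begin{equation}\label{dc2}
\liminf_{j\to\infty,\ j\in\Z}\ j^{1/2}\max_{1\le i\le g}\operatorname{dist}(j\ell_i/\ell_1,\Z)>0 .
\end{equation}

\begin{theorem}\label{th3}
Let $\G$ be connected, with a $\delta$-coupling and at least one half-line at every vertex.
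\begin{enumerate}[label=(\roman*)]
\item If all cycles are Diophantine, then \eqref{S} holds for all admissible pairs with $r<\infty$.
\item Suppose that $\G$ has exactly one cycle and that the lengths of its edges are not all commensurable. If this cycle is not Diophantine, then \eqref{S} fails for all admissible pairs with $r>2$.
\item Suppose that $\G$ has no loops. For almost every choice of lengths, \eqref{D} holds if and only if $\G$ is a tree. For almost every choice of lengths, \eqref{S} holds for all admissible pairs with $r<\infty$ if every cycle has at least four edges, and fails for all those with $r>2$ otherwise.
\end{enumerate}
\end{theorem}

For a triangle with incommensurable sides and three half-lines, the $L^6_{t,x}$ estimate therefore holds exactly when $(\ell_2/\ell_1,\ell_3/\ell_1)$ is a badly approximable pair. The sides $1,2^{1/3},4^{1/3}$ give an example \cite[Chapter V]{Ca}, and \eqref{D} fails for them by Theorem \ref{th2}(iii). Theorem \ref{th3}(i) makes no claim about the pair $(4,\infty)$, and we do not characterize \eqref{S} on arbitrary graphs.

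\section{Proofs of the main results}\label{sec3}

We write $\langle f,g\rangle=\int f\bar g$ and $\hat f(\xi)=\int_\R e^{-ix\xi}f(x)\,dx$.

\subsection{The solution via the resolvent}

\begin{prop}\label{rep}
The operator $H$ has no singular continuous spectrum, and the functions $\psi_j(x,\cdot)$ have no real poles. Let $f\in L^2(\G)$ have compact support and put $g_j(k)=\langle f,\psi_j(\cdot,k)\rangle$. Then $\sum_j|g_j|^2$ is even on $\R$,
\begin{equation}\label{bessel}
\frac1{2\pi}\sum_{j=1}^n\int_0^\infty|g_j(k)|^2dk=\|\Pac f\|^2_{L^2(\G)},
\end{equation}
and, with the limit in $L^2(\G)$,
\begin{equation}\label{sol}
e^{-itH}\Pac f=\lim_{M\to\infty}\frac1{2\pi}\sum_{j=1}^n\int_0^Me^{-itk^2}\psi_j(\cdot,k)g_j(k)\,dk .
\end{equation}
\end{prop}

\begin{proof}
On each edge $e$, bounded or not, put $u^0(x)=\frac i{2k}\int_ee^{ik|x-y|}f(y)\,dy$. Its boundary data have the form $b$, $-ikb$. By \eqref{X}, the function $\mathcal R(k)f=u^0+\phi(\cdot,k)X(k)b$ satisfies \eqref{cc} and $-u''-k^2u=f$. It equals $(H-k^2)^{-1}f$ when $\Im k>0$ and $k^2\notin\R$. This is the resolvent formula of \cite[Lemma 4.2]{KS}, and it is meromorphic in $k\in\C$.

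Let $k\ne0$ be real with $D(k)D(-k)\neq0$, and put $u=\mathcal R(-k)f$. Then $u_l=c_le^{-ikx}$ for large $x$. Formula \eqref{green}, with $\varrho$ large and $v=\psi_j(\cdot,k)$, gives $g_j(k)=2ikc_j$. With $v=u$ it gives $\Im\langle u,f\rangle=-k\sum_j|c_j|^2$. Hence
\[
\Im\langle \mathcal R(-k)f,f\rangle=-\frac1{4k}\sum_j|g_j(k)|^2 .
\]
Now $\mathcal R(-k)$ is the boundary value of the resolvent at $k^2$, from below if $k>0$ and from above if $k<0$. By Stone's formula, the spectral measure of $f$ is absolutely continuous on $(0,\infty)$ outside a discrete set independent of $f$. Its density at $k^2$ is $(4\pi|k|)^{-1}\sum_j|g_j(k)|^2$, for either sign of $k$. The rest of the measure lives on a countable set. This proves the absence of singular continuous spectrum, the evenness and \eqref{bessel}.

Thus the meromorphic function $\langle\psi_j(\cdot,k),f\rangle$ is square integrable on $\R$, so it has no real pole. Since $f$ is arbitrary, the singular Laurent coefficients of $\psi_j$ at any real point, including $k=0$, vanish identically in $x$. Finally, polarization shows that the expression under the limit in \eqref{sol} is $\mathbf 1_{(0,M^2)}(H)e^{-itH}\Pac f$.
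\end{proof}

The high energies are described by the next lemma. By Kronecker's theorem, every $w\in\T^d$ is the limit of $e^{i\sigma_\nu\omega}$ along some real sequence $\sigma_\nu\to+\infty$.

\begin{lem}\label{hur}
Let $\Phi\in\mathcal A\setminus\{0\}$, and let $\sigma_\nu$ be real with $|\sigma_\nu|\to\infty$ and $e^{i\sigma_\nu\omega}\to w$. The entire function $k\mapsto\Phi_\infty(we^{ik\omega})$ is not identically zero. If it vanishes at $\kappa$, then $\Phi(k,e^{ik\omega})$ has zeros $k_\nu=\sigma_\nu+\kappa+o(1)$. Moreover, $P_\infty$ is a non-zero constant multiple of
\[
\zeta_\infty(w):=\det(I-G_\infty T[w]).
\]
\end{lem}

\begin{proof}
Distinct monomials in $w$ give distinct exponentials in $k$, which proves the first claim. If $s$ is the degree of $\Phi$ in $k$, then $\sigma_\nu^{-s}\Phi(\sigma_\nu+k,e^{i(\sigma_\nu+k)\omega})\to\Phi_\infty(we^{ik\omega})$ locally uniformly, and Hurwitz's theorem applies. If $ck^{s_0}$ is the leading term of $\det(A+ikB)$, then $k^{-s_0}P(k,w)\to c\,\zeta_\infty(w)$ as $k\to\infty$, for each $w$. Also $\zeta_\infty\not\equiv0$, because $\zeta_\infty(e^{ik\omega})\to1$ as $k\to i\infty$. So $P_\infty=c\,\zeta_\infty$.
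\end{proof}

\subsection{The criterion for the dispersive estimate}

Let $\mathcal W$ be the Banach algebra of the functions $F(\sigma)=\int_\R e^{i\sigma s}d\mu(s)$, where $\mu$ is a finite complex measure, normed by the total variation of $\mu$. We use the theorem of Wiener and Pitt \cite{WP}: \emph{if $\mu$ has no singular continuous part and $\inf_\R|F|>0$, then $1/F\in\mathcal W$.} The function $\zeta$ may have infinitely many real zeros. We therefore invert it on two lines, one on each side of the real axis.

\begin{proof}[Proof of Theorem \ref{th1}]
Clearly (i) implies (ii). The last assertion follows from (i) by interpolation and by \cite[Theorem 1.2]{KT}, applied to $U(t)=e^{-itH}\Pac$. When (iv) holds, we decrease $\eta$ so that
\begin{equation}\label{strip}
D(k)\ne0\quad\text{and}\quad\det(A+ikB)\neq0\qquad\text{for }0<|\Im k|<2\eta .
\end{equation}

\textbf{Step I. (iv) implies (i).}
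We first claim that $\inf_{\sigma\in\R}|\zeta(\sigma\pm i\eta)|>0$. Otherwise, by \eqref{strip}, $\zeta(\sigma_\nu\pm i\eta)\to0$ along a sequence with $|\sigma_\nu|\to\infty$, and we may assume $e^{i\sigma_\nu\omega}\to w$. Then $\zeta_\infty(we^{ik\omega})$ vanishes at $k=\pm i\eta$. Lemma \ref{hur} gives zeros of $D$ whose imaginary parts tend to $\pm\eta$, contrary to \eqref{strip}.

By \eqref{Gk}, each entry of $G(\sigma\pm i\eta)$ is a constant plus the Fourier transform of an integrable function. The entries of $T(\sigma\pm i\eta)$ are multiples of $e^{i\sigma\ell_e}$. The Wiener--Pitt theorem thus applies to $\zeta(\cdot\pm i\eta)$, and by Cramer's rule the entries of $X(\cdot\pm i\eta)$ belong to $\mathcal W$. Let $x$ be a point of $K$ or the origin of a half-line, and put $F=\psi_j(x,\cdot)$. We obtain
\begin{equation}\label{lines}
\|F(\cdot\pm i\eta)\|_{\mathcal W}\le C,\qquad\text{with $C$ independent of $x$.}
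\end{equation}

By \eqref{strip} and Proposition \ref{rep}, $F$ is holomorphic for $|\Im k|<2\eta$. It is also bounded for $|\Im k|\le\eta$. To see this, choose $s\in\R$ such that $\zeta_\infty(e^{ik\omega})$ has no zero on $s+i[-\eta,\eta]$, and choose $\sigma_\nu\to+\infty$ with $e^{i\sigma_\nu\omega}\to(1,\dots,1)$. For large $\nu$, $|\zeta|$ is uniformly bounded below on the segments $s\pm\sigma_\nu+i[-\eta,\eta]$, so $F$ is uniformly bounded on them. The maximum principle on the rectangles between these segments, together with \eqref{lines}, gives the bound.

We may therefore use the Poisson formula for the strip:
\[
F(\sigma)=\int_\R\frac{F(\sigma-y+i\eta)+F(\sigma-y-i\eta)}{4\eta\cosh(\pi y/2\eta)}\,dy .
\]
If $\mu_\pm$ are the measures of $F(\cdot\pm i\eta)$, this says that $F|_\R$ has the measure $(\mu_++\mu_-)(ds)/(2\cosh\eta s)$. Hence $\|F\|_{\mathcal W}\le C$. Taking for $x$ the origins of the half-lines, we get $S_{lj}\in\mathcal W$. It follows that, for every $x\in\G$,
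\[
\psi_j(x,k)=\int_\R e^{iks}d\mu_{j,x}(s),\qquad \sup_{j,x}\|\mu_{j,x}\|<\infty .
\]
The operator under the limit in \eqref{sol} then has the kernel
\[
\frac1{2\pi}\sum_j\iint\Big(\int_0^Me^{-itk^2+ik(s-s')}dk\Big)d\mu_{j,x}(s)\,d\overline{\mu_{j,y}}(s').
\]
By van der Corput's lemma, the inner integral is $O(|t|^{-1/2})$ uniformly in $M,s,s'$. This proves \eqref{D} for compactly supported $f\in L^2(\G)$, and the general case follows by density.

\textbf{Step II. (ii) implies (iii).}
By duality, the norm in (ii) is the same at $t$ and $-t$. So there are $t_\nu\to-\infty$ with $\|e^{-it_\nu H}\Pac\|_{L^1\to L^\infty}\le C|t_\nu|^{-1/2}$. Take $f$ as in Proposition \ref{rep}. By \eqref{sol}, on the $j$-th half-line $e^{-itH}\Pac f$ coincides with $e^{it\partial_x^2}v_0$, where $v_0\in L^2(\R)$ is given by
\[
\hat v_0(-k)=g_j(k),\qquad \hat v_0(k)=\sum_lS_{jl}(k)g_l(k),\qquad k>0 .
\]
The explicit kernel of the free group shows that
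\[
(4\pi|t|)^{1/2}\big|(e^{it\partial_x^2}v_0)(2t\xi)\big|=\big|\big(e^{ix^2/4t}v_0\big)^{\wedge}(\xi)\big|\longrightarrow|\hat v_0(\xi)|\quad\text{in }L^2(d\xi)\text{ as }|t|\to\infty .
\]
For $\xi<0$ the point $2t_\nu\xi$ lies on the half-line. Hence $|g_j(k)|\lesssim\|f\|_{L^1}$ for almost every $k>0$ and every $j$. By continuity and the evenness of $\sum_j|g_j|^2$, this holds for all real $k$. Since $f$ is arbitrary, (iii) follows.

\textbf{Step III. (iii) implies (iv).}
Let $\kappa=\sigma-i\tau$ be a resonance with $|\sigma|\ge1$ and $0<\tau\le1$, and let $u=\phi(\cdot,\kappa)a$ be an outgoing solution. By \eqref{flux} we can normalize $\|u\|_{L^2(K)}=1$, and then $\sum_{l\le n}|a_l|^2=2\tau$. Formula \eqref{green}, with $\varrho=0$ and $v=\psi_j(\cdot,-\sigma)$, reads
\[
(\kappa^2-\sigma^2)\int_Ku\bar v\,dx=-i(\kappa+\sigma)a_j-i(\kappa-\sigma)\sum_{l=1}^na_l\overline{S_{lj}(-\sigma)} .
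\]
Since $|\kappa-\sigma|=\tau$ and $|\kappa+\sigma|\ge2$, (iii) gives $|a_j|\lesssim\tau$ for $j\le n$. Thus $2\tau\lesssim\tau^2$, and $\tau$ is bounded below. As $D$ has only finitely many zeros with $|\sigma|\le1$ and $|\tau|\le1$, (iv) follows.

\textbf{Step IV. (v) implies (iv).}
Let $\Gamma=\gcd(P,P^*)$. Then $\Gamma^*$ equals $\Gamma$ up to a unit, so the zeros of $\Gamma(k,e^{ik\omega})$ are symmetric about the real axis. They are zeros of $D$, and $D$ has finitely many zeros in the upper half-plane. So only finitely many of them are non-real. By (v), $|Q_\infty|$ is bounded below on a complex neighbourhood of $\T^d$. Hence $Q(k,e^{ik\omega})\ne0$ when $|\Im k|$ is small and $|k|$ is large. Therefore $D$ has finitely many non-real zeros in some strip around $\R$, which gives (iv).

\textbf{Step V. (iv) implies (v).}
We may assume $d\ge1$. The elements $Q$ and $Q^*$ are coprime. By Gauss's lemma, they remain coprime as Laurent polynomials in $w_j$ over the field of rational functions of the other variables. Clearing denominators in B\'ezout's identity, we find for each $j$ a non-zero $\Theta^j$ in the ideal $(Q,Q^*)$ that does not depend on $w_j$. Put
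\[
Y=\{w\in\T^d:\ \Theta^1_\infty(w)=\dots=\Theta^d_\infty(w)=0\}.
\]
This real algebraic set is a finite union of smooth submanifolds. It contains no submanifold of dimension $d-1$. Indeed, on such a submanifold the projection forgetting some coordinate $w_j$ would be a local diffeomorphism at some point. Then $\Theta^j_\infty$ would vanish on an open subset of $\T^{d-1}$, hence identically. Consequently
\[
Y'=\{ye^{is\omega}:\ y\in Y,\ s\in\R\}
\]
has measure zero in $\T^d$. It is empty if $d=1$.

Suppose that $w\in\T^d$ and $Q_\infty(we^{i\kappa\omega})=0$ with $|\kappa|<\eta$. Lemma \ref{hur} gives zeros $k_\nu=\sigma_\nu+\kappa+o(1)$ of $Q(k,e^{ik\omega})$, with $\sigma_\nu\to\infty$ and $e^{i\sigma_\nu\omega}\to w$. By \eqref{strip}, they are real for large $\nu$. So $\kappa$ is real, and $Q^*$ also vanishes at $(k_\nu,e^{ik_\nu\omega})$. Then every $\Theta^j$ vanishes there. Dividing by the highest power of $k_\nu$ and passing to the limit, we get $we^{i\kappa\omega}\in Y$, so $w\in Y'$.

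If $Q_\infty(w_0)=0$ for some $w_0\in\T^d$, Rouch\'e's theorem provides such a $\kappa$ for every $w\in \T^d$ near $w_0$. Then $Y'$ contains an open set, a contradiction.
\end{proof}

\subsection{Applications of the criterion}

The following lemma will be used for both remaining theorems.

\begin{lem}\label{quasi}
Let $\kappa_\nu\in\C$ satisfy $\Re\kappa_\nu\to\infty$ and $|\kappa_\nu|\Im\kappa_\nu\to0$, and assume that $\kappa_\nu^2$ is not an eigenvalue of $H$. Let $u_\nu$ satisfy \eqref{cc}, $-u_\nu''=\kappa_\nu^2u_\nu$ on each edge, and $\|u_\nu\|_{L^2(K)}=1$. Assume that on the half-lines the coefficients of $e^{\pm i\kappa_\nu x}$ in $u_\nu$ are $o(|\kappa_\nu|^{-1/2})$. Then the conclusions of Theorem \ref{th2}(iv) hold.
\end{lem}

\begin{proof}
Let $\theta$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. Multiplying $u_\nu$ by $\theta(x/|\kappa_\nu|)$ on the half-lines gives a function $f_\nu$ in the domain of $H$. On the intervals $[0,|\kappa_\nu|]$ the exponentials $e^{\pm i\kappa_\nu x}$ are uniformly bounded, so $u_\nu$ and $u_\nu'/|\kappa_\nu|$ tend to zero in $L^2$ there. Put $\lambda_\nu=\Re\kappa_\nu^2$. Since $\Im\kappa_\nu^2\to0$, we have
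\[
\|f_\nu-\mathbf 1_Ku_\nu\|_{L^2}\to0,\qquad\|(H-\lambda_\nu)f_\nu\|_{L^2}\to0,\qquad\lambda_\nu\to\infty .
\]
In particular, the projection of $f_\nu$ on the negative spectrum tends to zero. An eigenfunction $v$ with eigenvalue $\lambda\ge0$ is supported in $K$, and \eqref{green} gives $(\kappa_\nu^2-\lambda)\langle u_\nu,v\rangle=0$. So $f_\nu\perp v$. Therefore $\|f_\nu-\Pac f_\nu\|_{L^2}\to0$ and
\[
\big\|e^{-itH}\Pac(\mathbf 1_Ku_\nu)-e^{-it\lambda_\nu}\mathbf 1_Ku_\nu\big\|_{L^2}\to0,\qquad\text{locally uniformly in }t .
\]
H\"older's inequality on $K$ now gives $\|e^{-itH}\Pac\|_{L^p\to L^{p'}}\ge|K|^{1-2/p}$. It also shows that \eqref{S} would imply $t_0^{1/q}\lesssim1$ for all $t_0>0$, which is false if $q<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\textbf{Step I. Proof of (i).} Here $G$ is constant, so $\zeta$ is entire and has a real period. Modulo this period it has finitely many zeros in $|\Im k|\le1$. Thus Theorem \ref{th1}(iv) holds.

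\textbf{Step II. Proof of (ii).} Since $Q_\infty$ divides $P_\infty$, it suffices to show that $\zeta_\infty$ has no zero on $\T^d$. Suppose $\zeta_\infty(w)=0$, and choose lengths $\ell_e'>0$ with $e^{i\ell'_e}=w^{\mathbf n_e}$. The graph with these lengths and the limit coupling has an outgoing solution $u$ with $\kappa=1$. By \eqref{flux}, $u$ vanishes on the half-lines.

The edges where $u\not\equiv0$ form a finite forest, which has at least two extremal vertices. One of them, $v$, is not a leaf of $\G$. At $v$ we have $\underline u=c\,\mathbf e_\alpha$ and $\underline u'=c'\mathbf e_\alpha$ for a single end $\alpha$, with $(c,c')\ne(0,0)$. The limit coupling gives $c\,\PD\mathbf e_\alpha=0$ and $c'(I-\PD)\mathbf e_\alpha=0$. This contradicts $0<(\PD)_{\alpha\alpha}<1$.

\textbf{Step III. Sufficiency in (iii).} By (ii), only the case of one loop and no leaves remains. Split the functions on the loop into their even and odd parts about its midpoint. The odd parts reduce $H$ and carry a Dirichlet Laplacian on a bounded interval, so they do not contribute to $\Pac$. Identify an even part with $\sqrt2$ times its restriction to half of the loop. The rest of $H$ then becomes a Laplacian on a tree with one leaf, and the identification changes $L^p$-norms by bounded factors. At the base of the loop, $\ker\PD$ is now spanned by $(\sqrt2,1,\dots,1)$, a vector with at least two entries. So (ii) applies.

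\textbf{Step IV. Necessity in (iii).} Assume \eqref{D}, so that $\psi_1$ is bounded. Given any lengths $\ell'_e>0$, choose real $k_\nu\to\infty$ with $D(k_\nu)\neq0$ and $e^{ik_\nu\ell_e}\to e^{i\ell_e'}$ for all $e$. For large $\nu$ every edge contains a full period of $\psi_1(\cdot,k_\nu)$, so the entries of $X(k_\nu)\mathbf e_1$ are bounded by $\sup|\psi_1|$. We pass to the limit in \eqref{X} along a subsequence. On the graph with lengths $\ell'_e$ we obtain a solution of $u''+u=0$ such that
\begin{equation}\label{lim}
u_l=\delta_{l1}e^{-ix}+a_le^{ix}\ \text{ on the half-lines},\qquad |u'|\le C,
\end{equation}
with $C$ independent of the $\ell'_e$. It satisfies the Kirchhoff conditions, and Neumann or Dirichlet conditions at the leaves. An edge of length $2\pi$ between two distinct Kirchhoff vertices can be contracted to a point without affecting these properties. Let $\beta$ be the number of independent cycles plus the number of leaves. Two cases have to be excluded.

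\emph{Case 1: $\beta\ge2$.} Choose a spanning tree of the vertices that are not leaves, give its edges length $2\pi$, and contract it. We are left with one vertex, at which $u$ has a value $U$, carrying $n$ half-lines and $\beta$ loops or pendant edges. Such an edge, of length $\vartheta$, contributes $z_eU$ to the sum of the derivatives, where
\[
z_e=2\tan(\vartheta/2)\ \ \text{(loop)},\qquad z_e=\tan\vartheta\ \ \text{(Neumann)},\qquad z_e=-\cot\vartheta\ \ \text{(Dirichlet)},
\]
provided $z_e$ is finite. Each $z_e$ can be given any real value. Give two of them the values $z$ and $-z$, and the others the value $0$. The Kirchhoff condition yields $U=2/n$. Then \eqref{lim} gives $|z|\le nC$, which is false for large $z$.

\emph{Case 2: no leaves, and exactly one cycle, which is not a loop.} Every vertex of the cycle has degree at least three, so the tree attached to it contains a half-line. Give two edges of the cycle the lengths $\vartheta\in(0,\pi)$ and $2\pi-\vartheta$. Give all other bounded edges length $2\pi$ and contract them. We are left with two vertices, with values $U_1,U_2$, carrying $n_1,n_2\ge1$ half-lines. Let the first vertex be the one that carries the first half-line. The derivatives there along the two edges are $\pm(U_2-U_1\cos\vartheta)/\sin\vartheta$. They cancel, and the same happens at the second vertex. Hence $U_1=2/n_1$ and $U_2=0$. Then \eqref{lim} gives $2|\cot\vartheta|\le n_1C$, which is false for small $\vartheta$.

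\textbf{Step V. Proof of (iv).} Here $\PD=0$, so $G(k)=I+O(1/|k|)$ and $\zeta_\infty(w)=\prod_e(1-w^{2\mathbf n_e})$. This vanishes at $(1,\dots,1)$. Lemma \ref{hur} gives zeros $\kappa_\nu$ of $D$ with $\Re\kappa_\nu\to\infty$ and $\Im\kappa_\nu\to0$. By the assumption on the eigenvalues, they are non-real for large $\nu$.

Let $u_\nu=\phi(\cdot,\kappa_\nu)a$ be outgoing, with $\|u_\nu\|_{L^2(K)}=1$. The two exponentials on a bounded edge are asymptotically orthogonal, so the entries $a_\alpha$ with $\alpha>n$ are bounded. Thus $Ta$ is bounded, and its first $n$ entries vanish. From $a=GTa$ we get $a_l=O(1/|\kappa_\nu|)$ for $l\le n$. By \eqref{flux}, $\Im\kappa_\nu=O(|\kappa_\nu|^{-2})$. Lemma \ref{quasi} applies.
\end{proof}

\subsection{Strichartz estimates without the dispersive estimate}

In the setting of Theorem \ref{th3}, the scattering solutions may be unbounded, but they are large only on sparse sets of frequencies. The next lemma handles such sets. It is proved at the end of the section.

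\begin{lem}\label{sparse}
Let $E_R\subset[1,\infty)$, $R=1,2,4,\dots$, be measurable sets, and put $\Omega_R=E_R-E_R+[-1,1]$. Assume that, uniformly in $R$ and $y>0$,
\begin{equation}\label{E}
\inf E_R\gtrsim R,\qquad|E_R\cap[y,y+1]|\lesssim\frac1R,\qquad|\Omega_R\cap[-y,y]|\lesssim1+\frac yR .
\end{equation}
Let $\ell>0$ and let $(q,r)$ be admissible with $2<r<\infty$. Then, for any finite family of compactly supported functions $h_R\in L^2(\R)$ vanishing outside $E_R$,
\[
\Big\|\sum_R\int e^{i(kx-k^2t)}h_R(k)\,dk\Big\|_{L^q(\R,L^r(-\ell,\ell))}\lesssim\Big(\sum_RR^{-1}\|h_R\|_{L^2}^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{th3}]
\textbf{Step I. The size of the scattering solutions.} Fix $j$ and write $\psi=\psi_j$. For $k\ge1$, on each edge $e$ we have $\psi=c_e^+(k)e^{ikx}+c_e^-(k)e^{-ikx}$. The amplitude
\[
M_e(k)=\big(|\psi|^2+k^{-2}|\psi'|^2\big)^{1/2}=\big(2|c_e^+|^2+2|c_e^-|^2\big)^{1/2}
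\]
is constant along $e$. Put $M=\max_eM_e$. We claim that, for suitable constants $k_0\geq 1$ and $C_0$,
\begin{gather}
\int_y^{y+1}M(k)^2dk\lesssim1\qquad\text{for }y\ge k_0,\label{M1}\\
M(k)\ge C_0\quad\Longrightarrow\quad\varepsilon_\gamma(k)\le C_0/M(k)\ \text{ for some cycle }\gamma .\label{M2}
\end{gather}

On the half-lines, $M_e\le2$. On a bounded edge $e$, take $f_\pm=e^{\pm iyx}\mathbf 1_{[0,s]}$ with $s=\min(1,\ell_e)$. For $k\in[y,y+1]$,
\[
|\langle f_+,\psi(\cdot,k)\rangle|+|\langle f_-,\psi(\cdot,k)\rangle|\ge\Big(\frac s2-\frac1y\Big)\big(|c_e^+(k)|+|c_e^-(k)|\big).
\]
So \eqref{M1} follows from \eqref{bessel}.

Every vertex carries a half-line, so $|\psi|\le2$ at the vertices. Hence $M_e-2\le|\psi'|/k\le M_e$ at the ends of $e$. The identity $\psi(\ell_e)=\psi(0)\cos k\ell_e+k^{-1}\psi'(0)\sin k\ell_e$ then gives $M_e|\sin k\ell_e|\le6$. If $M_e$ is large enough, the $\delta$-condition shows that, for each end of $e$, another end at the same vertex belongs to an edge $e'$ with $M_{e'}\ge M_e/(2N)>2$. This edge is bounded. Start from an edge with $M_e=M$ and continue in this way until a vertex is repeated. We find a cycle on which $M_e\ge(2N)^{-m}M$. This proves \eqref{M2}.

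\textbf{Step II. Proof of (i).} The case $r=2$ is trivial. By \eqref{bessel}, \eqref{sol} and Fatou's lemma, it suffices to prove
\begin{equation}\label{goal}
\Big\|\int_0^\infty e^{-itk^2}\psi(\cdot,k)g(k)\,dk\Big\|_{L^q(\R,L^r(e))}\lesssim\|g\|_{L^2}
\end{equation}
for every edge $e$ and every $g\in L^2(0,\infty)$ with bounded support. Increase $k_0$ so that $\varepsilon_\gamma(k)\gtrsim k^{-1/2}$ for all $k\ge k_0$ and all cycles $\gamma$. Fix a dyadic number $R_0\ge C_0^2$.

The Strichartz estimates on $\R$ give \eqref{goal} on the half-lines. On a bounded edge, they control the part of the integral where $k\ge k_0$ and $M^2<R_0$. They also control the part where $k\le k_0$. Indeed,
\[
\psi(x,k)=\psi(0,k)\cos kx+\psi'(0,k)\int_0^x\cos ky\,dy ,
\]
and both coefficients are bounded on $[0,k_0]$ by Proposition \ref{rep}.

By \eqref{M2}, the remaining frequencies can be divided into disjoint measurable sets
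\[
E_{R,\gamma}\subset\big\{k\ge k_0:\ R\le M(k)^2<2R,\ \ \varepsilon_\gamma(k)\le C_0R^{-1/2}\big\},
\]
where $R\ge R_0$ is dyadic and $\gamma$ runs over the finitely many cycles. Fix $\gamma$. The first condition in \eqref{E} follows from $\varepsilon_\gamma(k)\gtrsim k^{-1/2}$, and the second from \eqref{M1}. If $\xi,\xi'\in E_{R,\gamma}-E_{R,\gamma}$, subadditivity gives $\varepsilon_\gamma(\xi-\xi')\le4C_0R^{-1/2}$. So either $|\xi-\xi'|\le k_0$ or $|\xi-\xi'|\gtrsim R$, which implies the third condition. We apply Lemma \ref{sparse} to $h_R=c_e^\pm g\mathbf 1_{E_{R,\gamma}}$, changing $x$ to $-x$ for the lower sign. Since $\sum_RR^{-1}\|h_R\|_{L^2}^2\le\|g\|_{L^2}^2$, we obtain \eqref{goal}.

\textbf{Step III. Proof of (ii).} Let $\gamma$ be a cycle of total length $L$ which is not Diophantine and whose lengths are not all commensurable. Then $\varepsilon_\gamma(k)>0$ for all $k>0$. The number $2k$ is always within $O(\varepsilon_\gamma(k))$ of $(2\pi/L)\Z$. Hence there are
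\begin{equation}\label{kn}
k_\nu\in(2\pi/L)\Z,\qquad k_\nu\nearrow\infty,\qquad\varepsilon_\nu:=\varepsilon_\gamma(k_\nu)=o(k_\nu^{-1/2}).
\end{equation}
We show that Lemma \ref{quasi} applies in each of the following situations, the first of which is (ii):
\begin{enumerate}[label=(\alph*)]
\item $\gamma$ is the only cycle;
\item $|\sin k_\nu\ell_e|\ge1/2$ for all $\nu$ and all bounded edges $e$ outside $\gamma$.
\end{enumerate}

On $\gamma$ put $u_\nu=\sin k_\nu s$, where $s$ is the arclength from one of its vertices. This function is smooth on the circle $\gamma$, and it is $O(\varepsilon_\nu)$ at the vertices. We extend it to a continuous solution of $-u''=k_\nu^2u$ on the edges of $K$, with $|u_\nu|+|u_\nu'|/k_\nu=O(\varepsilon_\nu)$ outside $\gamma$. In case (a), we move away from $\gamma$ and use $u_\nu(v)\cos k_\nu x$ on each edge leaving a vertex $v$. In case (b), we put $u_\nu=0$ at the vertices outside $\gamma$ and solve the Dirichlet problem on each remaining edge.

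On the half-lines at $v$ we put $u_\nu=u_\nu(v)\cos k_\nu x+c_v\sin k_\nu x$, with $c_v$ determined by the $\delta$-condition. The two derivatives along $\gamma$ cancel at each of its vertices, so $c_v=O(\varepsilon_\nu)$. Also $\|u_\nu\|_{L^2(K)}^2\ge L/2$.

It remains to check that $k_\nu^2$ is not an eigenvalue. An eigenfunction would vanish on the half-lines, hence at all vertices. By the $\delta$-condition its support would have no extremal vertex. The support would thus contain a cycle $\gamma'$, with $\varepsilon_{\gamma'}(k_\nu)=0$. In both cases this forces $\gamma'=\gamma$, which is impossible. After normalizing $u_\nu$, Lemma \ref{quasi} applies.

\textbf{Step IV. Proof of (iii).} Almost all lengths are rationally independent, so the assertion on \eqref{D} follows from Theorem \ref{th2}(iii). We recall Khintchine's theorem \cite[Chapter VII]{Ca} in the form needed here. For $g\geq2$, $c>0$ and almost every $\vartheta\in\R^{g-1}$, the inequality $\max_i\operatorname{dist}(j\vartheta_i,\Z)<cj^{-1/2}$ has infinitely many solutions $j\geq1$ if $\sum_jj^{-(g-1)/2}$ diverges, and finitely many otherwise. By \eqref{dc2}, a cycle with $g$ edges is therefore Diophantine for almost all lengths if $g\ge4$, and for almost no lengths if $g=2,3$. If all cycles have at least four edges, (i) applies.

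Otherwise, let $\gamma$ have two or three edges. For almost all lengths on $\gamma$ there is a sequence \eqref{kn}. By Weyl's theorem \cite[Chapter 1, Theorem 4.1]{KN} and Weyl's criterion, if the integers $j_\nu$ are distinct, then $j_\nu x$ is equidistributed modulo $\Z^s$ for almost every $x\in\R^s$. So for almost all choices of the other lengths, a subsequence of $k_\nu$ satisfies (b). The set of length vectors admitting a sequence with \eqref{kn} and (b) is Borel, so it has full measure by Fubini's theorem. Step III completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sparse}]
Take a Schwartz function $\varphi$ with $|\varphi|\ge1$ on $[-\ell,\ell]$ and $\operatorname{supp}\hat\varphi\subset[-\frac12,\frac12]$. Put
\[
v_R(t,x)=\varphi(x)\int e^{i(kx-k^2t)}h_R(k)\,dk,\qquad a_R=R^{-1/2}\|h_R\|_{L^2}.
\]
We estimate $\sum_Rv_R$ in $L^q_tL^r_x$ on $\R\times\R$. For dyadic $\sigma\ge1$, the contribution of $k\in[\sigma,2\sigma)$ has spatial frequencies in $[\sigma/2,3\sigma]$. Since $2\le r<\infty$ and $q\ge2$, the Littlewood--Paley and Minkowski inequalities allow us to add the norms of these contributions in $\ell^2$. We may thus assume that all $h_R$ vanish outside one interval $[\sigma,2\sigma)$. By \eqref{E}, only the indices $R\lesssim\sigma$ then occur.

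\textbf{Step I. Three bounds on the density.} Let $\rho_R=|v_R|^2$. Its Fourier transform in $x$ vanishes outside $\Omega_R$. Define
\[
b_R(t)=\int\rho_R(t,x)\,dx,\qquad B_R(t)^2=\int_{|\xi|\ge2}|\xi|\,|\hat\rho_R(t,\xi)|^2d\xi .
\]
We claim that
\begin{equation}\label{three}
\sup_tb_R\lesssim a_R^2,\qquad\int_\R b_R\,dt\lesssim\frac R\sigma\,a_R^2,\qquad\int_\R B_R^2\,dt\lesssim R\,a_R^4 .
\end{equation}
The Cauchy--Schwarz inequality and the second condition in \eqref{E} give
\[
|\hat v_R(t,\xi)|^2\lesssim R^{-1}\int_{|k-\xi|\le1/2}|h_R(k)|^2dk ,
\]
which proves the first bound. Plancherel's theorem in $t$ gives $\int b_R\,dt=\pi\|\varphi\|_{L^2}^2\int|h_R|^2k^{-1}dk$, which proves the second.

For the third, it suffices to consider $\xi\ge2$, because $\rho_R$ is real. With $\chi=|\varphi|^2$,
\[
\hat\rho_R(t,\xi)=\iint\hat\chi(\xi-k+k')e^{-it(k^2-k'^2)}h_R(k)\overline{h_R(k')}\,dk\,dk' .
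\]
Use the variables $s=k-k'\in[\xi-1,\xi+1]$ and $\tau=k^2-k'^2>0$. Then $k'=(\tau/s-s)/2$, $k=k'+s$ and $dk\,dk'=ds\,d\tau/(2s)$. So
\[
\hat\rho_R(t,\xi)=\int_0^\infty e^{-it\tau}J(\tau,\xi)\,d\tau,\qquad J(\tau,\xi)=\int\hat\chi(\xi-s)h_R(k)\overline{h_R(k')}\,\frac{ds}{2s}.
\]
Fix $\tau$ and $\xi$. On $[\xi-1,\xi+1]$, the quantity $-\partial_sk'=(1+\tau/s^2)/2$ is comparable to $\mu=1+\tau/\xi^2\ge1$. Thus $k'$ runs monotonically over an interval of length $O(\mu)$, which meets $E_R$ in a set of measure $O(\mu/R)$. The set of $s$ for which $k'\in E_R$ therefore has measure $O(1/R)$. By the Cauchy--Schwarz inequality,
\[
\xi\,|J(\tau,\xi)|^2\lesssim\frac1R\int_{|s-\xi|\le1}|h_R(k)|^2|h_R(k')|^2\,\frac{ds}{2s}.
\]
Integrating in $\xi$ and $\tau$, and using Plancherel's theorem in $t$, we get $\int B_R^2\,dt\lesssim R^{-1}\|h_R\|_{L^2}^4=Ra_R^4$.

\textbf{Step II. Use of the difference set.} Let $R'\le R\lesssim\sigma$ and $1<p\le2$. We claim that
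\begin{equation}\label{key}
\|\hat\rho_{R'}\|_{L^{2p}(\R,L^p(\Omega_R))}\lesssim(R'/R)^{1/(2p)}a_{R'}^2 .
\end{equation}
Write $b=b_{R'}(t)$ and $B=B_{R'}(t)$, and note that $|\hat\rho_{R'}|\le b$. By \eqref{E}, the part of $\Omega_R$ where $|\xi|\le2R$ has measure $O(1)$. For $j\geq1$, the part where $2^jR<|\xi|\le2^{j+1}R$ has measure $O(2^j)$. H\"older's inequality gives
\[
\|\hat\rho_{R'}(t)\|_{L^p(\Omega_R)}\lesssim b+\sum_{j\ge1}\min\big(2^{j/p}b,\ 2^{-j/p'}R^{-1/2}B\big)\lesssim b+b^{1/p'}\big(R^{-1/2}B\big)^{1/p}.
\]
We raise this to the power $2p$ and integrate in $t$. By \eqref{three}, the result is at most a constant times $(R'/\sigma+R'/R)\,a_{R'}^{4p}$. Since $R\lesssim\sigma$, this proves \eqref{key}.

\textbf{Step III. Summation in $R$.} Taking $R'=R$ in \eqref{key} and using the Hausdorff--Young inequality, we get $\|v_R\|_{L^{4p}_tL^{2p'}_x}\lesssim a_R$. The pairs $(4p,2p')$ are exactly the admissible pairs with second exponent in $[4,\infty)$. The same bound holds for $(\infty,2)$, by \eqref{three}. For any of these pairs $(q_1,r_1)$ it follows that
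\begin{equation}\label{nogain}
\|v_Rv_{R'}\|_{L^{q_1/2}_tL^{r_1/2}_x}\lesssim a_Ra_{R'} .
\end{equation}
For the pair $(8,4)$ there is a gain. By Parseval's identity,
\[
\|v_Rv_{R'}(t)\|_{L^2_x}^2=\int\rho_R\rho_{R'}\,dx\lesssim\|\hat\rho_R(t)\|_{L^2(\Omega_R)}\|\hat\rho_{R'}(t)\|_{L^2(\Omega_R)} .
\]
So \eqref{key} with $p=2$ gives $\|v_Rv_{R'}\|_{L^4_tL^2_x}\lesssim(R'/R)^{1/8}a_Ra_{R'}$ for $R'\le R$. We combine this with \eqref{nogain} by H\"older's inequality, taking $r_1=2$ if $r\le4$ and $r_1=2r$ if $r>4$. For some $\epsilon=\epsilon(r)>0$ we obtain
\[
\Big\|\sum_Rv_R\Big\|^2_{L^q_tL^r_x}\le2\sum_{R'\le R}\|v_Rv_{R'}\|_{L^{q/2}_tL^{r/2}_x}\lesssim\sum_{R'\le R}(R'/R)^{\epsilon}a_Ra_{R'}\lesssim\sum_Ra_R^2 ,
\]
which is the desired estimate.
\end{proof}

\end{document}
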